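\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bj}{\boldsymbol{j}}

\title{Recovering the Length of a Path by Bernstein's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the length conjecture of J.~Chang, T.~Lyons and H.~Ni, recently settled by F.~Medwed: in every real Banach space and for all reasonable tensor norms, the signature of a tree-reduced path of length \(L\) satisfies \((n!\|S_n\|_n)^{1/n}\to L\). We develop the path onto a Euclidean sphere, so that the squared coordinates form a partition of unity in time. By Bernstein's inequality for entire functions, the length measured through this partition of unity is at most the growth rate of the normalised signature. Tensor powers and the weak law of large numbers make the partition fine enough to measure the true length.
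\end{abstract}

\tableofcontents

\section*{Preamble}

The theorem proved here is due to F.~Medwed \cite{Med26}. This note, written by an AI system, contributes a different proof and uses no result established in \cite{Med26}. Apart from textbook facts, it relies on the uniqueness theorem for signatures \cite{HL10,BGLY16}, as does \cite{Med26}. The existence of the limit is known from \cite{CLN18,BG19} and is reproved in the appendix.

\section{Motivation and historical context}

B.~Hambly and T.~Lyons \cite{HL10} showed that the iterated integrals \(S_n(\gamma)\) of a bounded variation path in \(\R^d\) determine the path up to tree-like pieces. H.~Boedihardjo, X.~Geng, T.~Lyons and D.~Yang \cite{BGLY16} extended this to Banach spaces and rough paths. For \(C^1\) paths of unit speed and suitable tensor norms, \cite{HL10} also contains the formula
\begin{equation}\label{eq:formula}
    L(\gamma)=\lim_{n\to\infty}\bigl(n!\,\|S_n(\gamma)\|_n\bigr)^{1/n}
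\end{equation}
for the length. The \emph{length conjecture}, as formulated by J.~Chang, T.~Lyons and H.~Ni \cite{CLN18}, asserts \eqref{eq:formula} for all tree-reduced paths and all reasonable tensor norms. By \cite{CLN18,BG19}, the sequence on the right converges to its supremum \(\ell\). The bound \(\ell\leq L(\gamma)\) is elementary, so the problem is to bound \(\ell\) from below. H.~Boedihardjo and X.~Geng \cite{BG23} did so for planar paths under local bounds on the angle of the derivative.

The only proof of the full conjecture known to us is that of F.~Medwed \cite{Med26}. It integrates powers of a linearised polygonal length over all positions of the vertices. The signed measure used for this is built from cutoff functions and signature polynomials. A recursion of shuffle products turns the resulting moments into functionals of the signature, the norms of these functionals are estimated combinatorially, and a lemma on moments and supports concludes.

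The present proof needs none of these constructions. It rests on the inequality
\begin{equation}\label{eq:idea}
    \sum_j\Bigl\|\int u_j(t)^2\,\dd\gamma(t)\Bigr\|\leq\ell ,
\end{equation}
which holds whenever a unit vector \(u(t)\) solves a linear equation driven by \(\gamma\) with skew-symmetric coefficients. In its dual form, \eqref{eq:idea} is Bernstein's inequality \(|f'(0)|\leq\ell\) for one explicit entire function \(f\). If the functions \(u_j^2\) were the indicators of the intervals of a partition, the left-hand side would be the length of an inscribed polygon. The law of large numbers shows that tensor powers of a suitable \(u\) serve the same purpose.

Several ideas are taken from earlier work. Developments were used to bound \(\ell\) from below in \cite{HL10,BG23}, there with values in non-compact groups. Their growth as entire functions has been exploited for the logarithmic signature, see \cite{LS06,Bog26}. I.~Chevyrev and T.~Lyons \cite{CL16} showed that unitary developments separate signatures and used their stability under tensor products. Tridiagonal skew-symmetric developments appear in \cite{LLNT24}. Our compactness step is modelled on \cite[Section 4.2.2]{BGLY16}, and our use of the law of large numbers on Bernstein's proof of the Weierstrass theorem \cite{Ber12}. With \cite{Med26} we share the norming functionals of an inscribed polygon, the use of the uniqueness theorem to tell times apart, and the view of \(\ell\) as an exponential type. The step we believe to be new is \eqref{eq:idea}, together with its application to tensor powers.

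\section{Preliminaries}

For the standard facts on signatures recalled below, see \cite{LCL07}.

\subsection{Reasonable tensor norms}

Let \((V,\|\cdot\|)\) be a real Banach space. Its algebraic tensor powers carry norms \(\|\cdot\|_n\), with \(\|\cdot\|_1=\|\cdot\|\), and their completions are denoted by \(V^{\otimes n}\). We write \(\|\cdot\|_*\) for all dual norms.

\begin{definition}[Reasonable tensor norms, \cite{CLN18}]\label{def:norms}
The norms are \emph{reasonable} if, for all \(m,n\geq1\),
\begin{enumerate}[label=\arabic*)]
    \item \(\|x\otimes y\|_{m+n}\leq\|x\|_m\|y\|_n\) for \(x\in V^{\otimes m}\) and \(y\in V^{\otimes n}\),
    \item\label{it:perm} permutations of the factors act isometrically on \(V^{\otimes n}\),
    \item\label{it:dual} \(\|g\otimes h\|_*\leq\|g\|_*\|h\|_*\) for \(g\in(V^{\otimes m})^*\) and \(h\in(V^{\otimes n})^*\).
\end{enumerate}
\end{definition}
The projective and the injective norms are examples. We fix any reasonable family.

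\subsection{Paths and their signatures}

Throughout, \(\gamma\colon[0,L]\to V\) is a continuous path of finite length \(L\), parametrised by arc length. In particular it is \(1\)-Lipschitz. Riemann sums therefore give, for continuous \(\omega\colon[s,t]\to V^*\),
\begin{equation}\label{eq:stieltjes}
    \Bigl|\int_s^t\langle\omega,\dd\gamma\rangle\Bigr|\leq\int_s^t\|\omega(r)\|_*\,\dd r .
\end{equation}
The \emph{signature} of \(\gamma|_{[s,t]}\) consists of \(S_0=1\) and the tensors
\[
    S_n(\gamma|_{[s,t]})=\int_{s<t_1<\dots<t_n<t}\dd\gamma(t_1)\otimes\dots\otimes\dd\gamma(t_n)\in V^{\otimes n},
\]
which satisfy \(\|S_n(\gamma|_{[s,t]})\|_n\leq(t-s)^n/n!\). Hence
\begin{equation}\label{eq:ell}
    \ell:=\sup_{n\geq1}\Lambda_n\leq L,\qquad\text{where}\quad\Lambda_n:=\bigl(n!\,\|S_n(\gamma)\|_n\bigr)^{1/n}.
\end{equation}

\begin{definition}[Tree-reduced paths, comp.~\cite{BGLY16}]
A path is \emph{tree-like} if it factors through a continuous loop in an \(\R\)-tree. It is \emph{tree-reduced} if none of its restrictions to an interval of positive length is tree-like.
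\end{definition}

\begin{theorem}[{Uniqueness theorem, \cite{HL10}, \cite[Theorem 1.1]{BGLY16}}]\label{thm:uniqueness}
If \(\gamma|_{[s,t]}\) is not tree-like, then there are \(n\geq1\) and \(\psi_1,\dots,\psi_n\in V^*\) such that
\[
    \langle\psi_1\otimes\dots\otimes\psi_n,S_n(\gamma|_{[s,t]})\rangle\neq0 .
\]
\end{theorem}
The cited theorem says that a path with trivial signature is tree-like. We have stated it for the injective norms, for which a tensor vanishes exactly when all product functionals annihilate it. The displayed number is a scalar iterated integral and does not depend on the tensor norms.

\subsection{Developments of a path}

Let \(I\) be a finite set and let \((e_j)_{j\in I}\) be the standard basis of \(\R^I\). Let \(A=(a_{jk})_{j,k\in I}\) be a matrix in which each entry is a complex multiple of an element of \(V^*\). With the convention \(\|c\phi\|_*=|c|\,\|\phi\|_*\), set
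\[
    \kappa(A):=\max_{j}\sum_k\|a_{jk}\|_* .
\]
The equation
\begin{equation}\label{eq:ode}
    \dd v=A(\dd\gamma)\,v,\qquad\text{that is,}\qquad \dd v_j=\sum_k v_k\,\langle a_{jk},\dd\gamma\rangle,
\end{equation}
is a linear differential equation in \(\CC^I\) with bounded measurable coefficients \((a_{jk}\circ\gamma)'\). For any value prescribed at a time \(s\), it has a unique Lipschitz solution on \([0,L]\). For \(t\geq s\), Picard iteration gives
\begin{equation}\label{eq:picard}
    v_j(t)=\sum_{n\geq0}\ \sum_{\substack{j_0,\dots,j_n\in I\\ j_n=j}}v_{j_0}(s)\,\bigl\langle a_{j_1j_0}\otimes\dots\otimes a_{j_nj_{n-1}},S_n(\gamma|_{[s,t]})\bigr\rangle .
\end{equation}
Suppose that \(v(s)\) is a Euclidean unit vector. Apply property \ref{it:dual} of Definition~\ref{def:norms} and sum over \(j_0,\dots,j_{n-1}\) in this order. This bounds the \(n\)th term by \(\kappa(A)^n\|S_n(\gamma|_{[s,t]})\|_n\). Since \(\|S_n(\gamma)\|_n\leq\ell^n/n!\), we obtain
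\begin{equation}\label{eq:growth}
    |v_j(L)|\leq e^{\ell\kappa(A)}\qquad\text{whenever }|v(0)|=1 .
\end{equation}
If the matrix \(A(x)\) is skew-Hermitian for every \(x\in V\), then \(|v(t)|\) is constant by the product rule.

\begin{definition}[Spherical development]
A \emph{spherical development} of \(\gamma\) is a solution \(u\colon[0,L]\to\R^I\) of \(\dd u=B(\dd\gamma)u\) with \(|u|\equiv1\), where \(B\) is a skew-symmetric matrix with entries in \(V^*\). Its \emph{weights} are the functions \(p_j:=u_j^2\). They form a probability vector \(p(t)\in\R^I\) at each time \(t\).
\end{definition}
If \(u\) and \(\tilde u\) are spherical developments with matrices \(B\) and \(\tilde B\), then \(u\otimes\tilde u=(u_j\tilde u_k)_{j,k}\) is one with matrix \(B\otimes\mathrm{Id}+\mathrm{Id}\otimes\tilde B\), again by the product rule. Its weights \(p_j\tilde p_k\) form the product of the two probability vectors.

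\section{The length conjecture and its proof}

The following known fact reduces the conjecture to the equality \(\ell=L\). A short proof is given in Appendix~\ref{app:limit}.

\begin{lemma}[{\cite{CLN18}, \cite[Corollary 1]{BG19}}]\label{lem:limit}
If \(\gamma\) is tree-reduced and \(L>0\), then \(\Lambda_n\to\ell\).
\end{lemma}

\subsection{Technical prerequisites to the proof}

We use one classical result from complex analysis.

\begin{lemma}[{Bernstein's inequality, \cite[Theorem 11.1.2]{Boa54}, \cite[Theorem I]{DS37}}]\label{lem:bernstein}
Let \(f\) be entire with \(|f|\leq1\) on \(\R\) and \(|f(z)|\leq Ce^{\sigma|z|}\) on \(\CC\), for some \(C,\sigma\geq0\). Then \(|f'|\leq\sigma\) on \(\R\).
\end{lemma}

It is essential for us that the conclusion does not involve \(C\). The next two propositions estimate the same quantity from above and from below. The first is the dual form of \eqref{eq:idea}.

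\begin{proposition}\label{prop:upper}
For every spherical development with weights \((p_j)_{j\in I}\) and all \(\phi_j\in V^*\) with \(\|\phi_j\|_*\leq1\),
\[
    \sum_{j\in I}\int_0^Lp_j\,\langle\phi_j,\dd\gamma\rangle\leq\ell .
\]
\end{proposition}

\begin{proposition}\label{prop:lower}
Let \(\gamma\) be tree-reduced and \(0<\varepsilon<L\). Then there are a spherical development with weights \((p_j)_{j\in I}\) and \(\phi_j\in V^*\) with \(\|\phi_j\|_*\leq1\) such that
\[
    \sum_{j\in I}\int_0^Lp_j\,\langle\phi_j,\dd\gamma\rangle>L-\varepsilon .
\]
\end{proposition}

\subsection{The proof of the length conjecture}

\begin{theorem}[Length conjecture, \cite{Med26}]\label{thm:main}
Let \(V\) be a real Banach space with reasonable tensor norms. Let \(\gamma\colon[0,L]\to V\) be a tree-reduced path of bounded variation, parametrised by arc length. Then the limit below exists, and
\[
    \lim_{n\to\infty}\bigl(n!\,\|S_n(\gamma)\|_n\bigr)^{1/n}=L .
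\]
\end{theorem}

Every continuous path of bounded variation has the same signature as its tree-reduced representative \cite[Lemma 4.6 and Remark 4.1]{BGLY16}, and reparametrisation changes neither signature nor length. So the theorem has the following consequence.

\begin{corollary}
For every continuous path \(\eta\colon[a,b]\to V\) of bounded variation, the sequence \((n!\,\|S_n(\eta)\|_n)^{1/n}\) converges to the length of the tree-reduced representative of \(\eta\).
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case \(L=0\) is trivial. For \(L>0\), the limit exists and equals \(\ell\) by Lemma~\ref{lem:limit}.

\smallskip\noindent\textit{Upper bound.} By \eqref{eq:ell}, \(\ell\leq L\).

\smallskip\noindent\textit{Lower bound.} Propositions~\ref{prop:upper} and~\ref{prop:lower} give \(\ell>L-\varepsilon\) for every \(\varepsilon\in(0,L)\).
\end{proof}

\section{Proof of the technical propositions}

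Section~\ref{sec:perturbation} proves Proposition~\ref{prop:upper}. Section~\ref{sec:separation} finds a development whose weights distinguish given time intervals, and Section~\ref{sec:localisation} deduces Proposition~\ref{prop:lower} from its tensor powers.

\subsection{Perturbation of a development}\label{sec:perturbation}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let \(u\) be the development and \(B\) its matrix, and put \(D:=\operatorname{diag}(\phi_j)_{j\in I}\). The diagonal of \(B\) vanishes. Hence, for \(z\in\CC\), every entry of \(B+izD\) is a complex multiple of an element of \(V^*\), and
\[
    \kappa(B+izD)\leq\kappa(B)+|z| .
\]
Let \(v^z\) solve \eqref{eq:ode} with \(A=B+izD\) and \(v^z(0)=u(0)\), so that \(v^0=u\). The terms of the series \eqref{eq:picard} are polynomials in \(z\), and the series converges uniformly for \(t\in[0,L]\) and bounded \(z\). Thus \(v^z(t)\) is continuous in \((z,t)\) and entire in \(z\). Define
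\[
    f(z):=\sum_{j}u_j(L)\,v^z_j(L).
\]
By \eqref{eq:growth}, \(|f(z)|\leq Ce^{\ell|z|}\) with \(C=|I|\,e^{\ell\kappa(B)}\). For real \(z\), the matrix \(B+izD\) is skew-Hermitian, so \(v^z(L)\) is a unit vector and \(|f(z)|\leq1\). Bernstein's inequality yields
\[
    |f'(0)|\leq\ell .
\]
To compute \(f'(0)\), apply the product rule to \(t\mapsto\sum_ju_j(t)v^z_j(t)\). The two terms containing \(B\) cancel by skew-symmetry, which leaves
\[
    f(z)=1+iz\sum_j\int_0^Lu_jv^z_j\,\langle\phi_j,\dd\gamma\rangle .
\]
As \(z\to0\), we have \(v^z\to u\) uniformly. Therefore \(f'(0)=i\sum_j\int_0^Lu_j^2\,\langle\phi_j,\dd\gamma\rangle\), and the claim follows.
\end{proof}

\subsection{Separation of times}\label{sec:separation}

\begin{lemma}\label{lem:separation}
Let \(\gamma\) be tree-reduced and let \(K_1,\dots,K_m\subseteq[0,L]\) be pairwise disjoint compact intervals. Then there is a spherical development whose weights \(p\) have pairwise disjoint images \(p(K_1),\dots,p(K_m)\).
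\end{lemma}

\begin{proof}
We first separate two times \(s<t\). Theorem~\ref{thm:uniqueness} provides \(\psi_1,\dots,\psi_n\in V^*\) with
\[
    c:=\langle\psi_1\otimes\dots\otimes\psi_n,S_n(\gamma|_{[s,t]})\rangle\neq0 .
\]
Let \(B\) be indexed by \(\{0,\dots,n\}\), with \(b_{j,j-1}=\psi_j=-b_{j-1,j}\) for \(1\leq j\leq n\) and all other entries zero. Let \(u^\lambda\) solve \eqref{eq:ode} with \(A=\lambda B\) and \(u^\lambda(s)=e_0\). In the series \eqref{eq:picard} for \(u^\lambda_n(t)\), only index sequences that go from \(0\) to \(n\) by steps \(\pm1\) contribute. The unique shortest one is \(0,1,\dots,n\), so
\begin{equation}\label{eq:leading}
    u^\lambda_n(t)=c\lambda^n+O(\lambda^{n+1})\qquad\text{as }\lambda\to0 .
\end{equation}
For small \(\lambda>0\), the weights of the spherical development \(u^\lambda\) thus satisfy \(p_n(t)>0=p_n(s)\).

Now consider the compact set \(Z\) of pairs \((s,t)\) whose entries lie in two different intervals \(K_r\). If \(Z\) is empty, the constant development \(u\equiv1\) will do. Otherwise, the relatively open sets \(\{(s,t)\in Z: p(s)\neq p(t)\}\), one for each spherical development, cover \(Z\) by the first step. Choose a finite subcover and take the tensor product of the corresponding developments. The weights of each factor are marginals of the weights of this product. Hence the latter differ at \(s\) and \(t\) for every \((s,t)\in Z\).
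\end{proof}

\subsection{Localisation by tensor powers}\label{sec:localisation}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take a partition whose inscribed polygon has length greater than \(L-\varepsilon/2\), and shrink its intervals slightly. This gives pairwise disjoint intervals \(K_r=[s_r,t_r]\), \(1\leq r\leq m\), with
\[
    \sum_{r=1}^m\|\gamma(t_r)-\gamma(s_r)\|>L-\frac\varepsilon2 .
\]
Since \(\gamma\) is \(1\)-Lipschitz, the rest of \([0,L]\) has Lebesgue measure less than \(\varepsilon/2\). By the Hahn--Banach theorem, there are \(\xi_r\in V^*\) with \(\|\xi_r\|_*\leq1\) and \(\langle\xi_r,\gamma(t_r)-\gamma(s_r)\rangle=\|\gamma(t_r)-\gamma(s_r)\|\).

Let \(u\colon[0,L]\to\R^I\) be the development of Lemma~\ref{lem:separation}, with weights \(p\). The compact sets \(p(K_r)\) have pairwise disjoint open neighbourhoods \(U_r\subseteq\R^I\). Define \(\Phi\colon\R^I\to V^*\) to be \(\xi_r\) on \(U_r\) and zero outside these sets. The spherical development \(u^{\otimes N}\) is indexed by words \(\bj=(j_1,\dots,j_N)\in I^N\) and has weights \(p_{\bj}=p_{j_1}\cdots p_{j_N}\). Set
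\[
    \phi_{\bj}:=\Phi\Bigl(\frac{e_{j_1}+\dots+e_{j_N}}{N}\Bigr),
    \qquad
    \omega_N(t):=\sum_{\bj\in I^N}p_{\bj}(t)\,\phi_{\bj}.
\]
Then \(\|\phi_{\bj}\|_*\leq1\), and \(\omega_N\) is continuous with \(\|\omega_N\|_*\leq1\).

Fix \(t\in K_r\). Let \(Y_N\) be the average of \(N\) independent random vectors, each equal to \(e_j\) with probability \(p_j(t)\). Their common mean is \(p(t)\in U_r\), and \(\omega_N(t)=\mathbb E\,\Phi(Y_N)\). The weak law of large numbers gives
\[
    \|\omega_N(t)-\xi_r\|_*\leq2\,\mathbb P(Y_N\notin U_r)\longrightarrow0 .
\]
By \eqref{eq:stieltjes} and dominated convergence, \(\int_{K_r}\langle\omega_N,\dd\gamma\rangle\to\|\gamma(t_r)-\gamma(s_r)\|\). By \eqref{eq:stieltjes} again, the integral over the rest of \([0,L]\) is at most \(\varepsilon/2\) in absolute value. For large \(N\), we conclude that
\[
    \sum_{\bj\in I^N}\int_0^Lp_{\bj}\,\langle\phi_{\bj},\dd\gamma\rangle=\int_0^L\langle\omega_N,\dd\gamma\rangle>L-\varepsilon .\qedhere
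\]
\end{proof}

\appendix

\section{Another proof for the existence of the limit}\label{app:limit}

We prove Lemma~\ref{lem:limit}. The first and last steps below are those of \cite{CLN18}. The middle step is the non-vanishing theorem of \cite{BG19}, proved there by polynomial approximation in several complex variables. We keep their reduction to a greatest common divisor and then use Bernstein's inequality instead.

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Write \(S_n=S_n(\gamma)\) and \(\alpha_n:=n!\,\|S_n\|_n\).

\smallskip\noindent\textit{Supermultiplicativity.} By the shuffle identity, \(S_m\otimes S_n\) is a sum of \(\binom{m+n}{m}\) permuted copies of \(S_{m+n}\). Apply property \ref{it:dual} of Definition~\ref{def:norms} to norming functionals of \(S_m\) and \(S_n\), and then use property \ref{it:perm}. This gives
\[
    \|S_m\|_m\|S_n\|_n\leq\|S_m\otimes S_n\|_{m+n}\leq\binom{m+n}{m}\|S_{m+n}\|_{m+n},
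\]
that is, \(\alpha_m\alpha_n\leq\alpha_{m+n}\). So \(E:=\{n\geq1:\alpha_n>0\}\) is closed under addition. It is non-empty by Theorem~\ref{thm:uniqueness}.

\smallskip\noindent\textit{Non-vanishing.} Suppose that \(d:=\gcd E\geq2\). Take \(B\) and \(u^\lambda\) as in the proof of Lemma~\ref{lem:separation}, with \(s=0\), \(t=L\) and \(\lambda\in\CC\). Only levels divisible by \(d\) occur in the series \eqref{eq:picard} for \(u^\lambda(L)\). Hence \(u^\lambda_j(L)=G_j(\lambda^d)\), where each \(G_j\) is entire with real Taylor coefficients. By \eqref{eq:growth},
\[
    |G_j(z)|\leq\exp\bigl(\ell\,\kappa(B)\,|z|^{1/d}\bigr).
\]
The identity \(\sum_jG_j(z)^2=1\) holds for \(z>0\), hence for all \(z\) by analytic continuation. Since the \(G_j\) are real on \(\R\), it follows that \(|G_j|\leq1\) on all of \(\R\). As \(d\geq2\), Lemma~\ref{lem:bernstein} applies with every \(\sigma>0\), so every \(G_j\) is constant. This contradicts \eqref{eq:leading}. Therefore \(\gcd E=1\), and \(E\), being closed under addition, contains all integers from some \(n_0\) on.

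\smallskip\noindent\textit{Convergence.} Fix \(m\in E\). Write \(n\geq n_0\) as \(n=qm+r\) with \(n_0\leq r<n_0+m\). Then \(\alpha_n\geq\alpha_m^q\alpha_r\), where \(\alpha_r\) ranges over finitely many positive numbers and \(q/n\to1/m\). Thus \(\liminf_n\Lambda_n\geq\Lambda_m\). Taking the supremum over \(m\in E\) gives \(\liminf_n\Lambda_n\geq\ell\), while \(\Lambda_n\leq\ell\) by definition.
\end{proof}

\end{document}
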